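# Positive primitive elimination and one-based groups in continuous logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chavarria and Pillay proved pp-elimination and stability for an abelian structure with a homomorphism to a compact group. We determine exactly which real-valued predicates on a group admit elimination down to pp-cosets. The criterion is a finitary condition on each predicate separately, and it is equivalent to the theory being stable and one-based. This gives a continuous Hrushovski–Pillay theorem. We also extend the parameter-free theorem of Chavarria and Pillay from compact to locally compact targets. Finally, we construct stable one-based expansions of $(\mathbb Z,+)$ that cannot be obtained from such homomorphisms or from ultrametrics, refuting the converse they proposed.

## 1. Introduction

### Previous results

An *abelian structure* is an abelian group with named subgroups of its powers. In such a structure every formula is a Boolean combination of positive primitive (pp) formulas [Ba, F]. Hrushovski and Pillay [HP] characterized stable one-based groups in classical logic by the property that definable sets are Boolean combinations of cosets. They also showed that these groups are abelian-by-finite.

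In continuous logic, the best results known to me treat particular kinds of predicates.

* Chavarria and Pillay [CP, Theorem 3.3, Corollary 3.8] add to an abelian structure a homomorphism to a **compact** group. They prove that $pp^*$-types determine types and that the theory is stable. Their Problem 2.21 proposes a converse: if a group with a map to a compact space is stable and one-based, then the group is essentially an abelian structure and the map is piecewise a homomorphism.
* Chavarria's thesis [C] extends pp-elimination to abelian groups with length functions and homomorphisms to compact groups. I have seen only its abstract, so I claim no novelty for the case of Theorem C in which all targets are compact.
* Hanson [H, Theorem 5.41] classifies strongly minimal metric groups. This gives stability for certain non-compact locally compact groups.

### New results

**Definition.** A bounded function $f:\Gamma\to\mathbb R$ on a group is **coset-like** if for every $\varepsilon>0$ there is $N$ such that, for all $a_1,\dots,a_N,b_1,\dots,b_N\in\Gamma$:

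* **(S)** there are $i<j$ with $|f(a_ib_j)-f(a_jb_i)|<\varepsilon$;
* **(M)** there are $i<j<k$ with $|f(a_ia_j^{-1}a_k)-f(a_i)|<\varepsilon$.

The two conditions are independent. The indicator of $\mathbb N$ in $\mathbb Z$ satisfies only (M). The indicator of an infinite basis of a free abelian group satisfies only (S).

Let $M$ be a metric structure [BBHU] expanding a group $G$. The metric may be discrete, so any group with any family of bounded functions on its powers qualifies. Let $G^*$ be the universe of a monster model. A *predicate* means a real-valued definable predicate over $M$.

Fix a family $\mathcal F$ of predicates on powers of $G$.

* The **basic predicates** on $G^n$ form the uniformly closed unital algebra $\mathcal Q_n$ generated by the functions $x\mapsto R(m\,\theta(x)^{\pm1}m')$. Here $R\in\mathcal F$ is $k$-ary, $m,m'\in G^k$, and each coordinate of $\theta:G^n\to G^k$ is a variable or $1$.
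* The **$\mathcal F$-formulas** are obtained from basic predicates by continuous connectives, uniform limits, $\inf$ and $\sup$.
* A **gauge** is a basic predicate $u\ge0$ whose zero set $Z(u)$ in the monster model is a subgroup.
* A **pp-predicate** has the form $\lambda(x)=\inf_y u(x,y)$, where $u$ is a gauge and $y$ is a finite, possibly empty, tuple.
* A **pp-subgroup** is an intersection of zero sets of pp-predicates. A **pp-coset** is a right coset of a pp-subgroup that is invariant under automorphisms fixing $M$.

**Theorem A (elimination).** *Let $G$ be any group, and suppose every member of $\mathcal F$ is coset-like. Let $\varphi$ be an $\mathcal F$-formula in $n$ variables.*

1. *If $a,b\in G^{*n}$ lie in the same pp-cosets, then $\varphi(a)=\varphi(b)$.*
2. *$\varphi$ is a uniform limit of polynomials in functions $x\mapsto\lambda(xm)$, with $\lambda$ a pp-predicate and $m\in G^n$.*
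3. *$\varphi$ is coset-like.*

As in [CP], a stable theory is *one-based* if $\operatorname{Cb}(a/N)\subseteq\operatorname{bdd}(a)$ for every finite tuple $a$ and model $N$. The next theorem shows that the hypothesis above is also necessary.

**Theorem B (characterization).** *Let $M=(G,\cdot,{}^{-1},1,d,(R_i)_{i\in I})$, and let $\mathcal F$ consist of the $R_i$ and $d(xy,z)$. The following are equivalent.*

* *(a) Every member of $\mathcal F$ is coset-like.*
* *(b) Every predicate is coset-like.*
* *(c) Finite tuples lying in the same pp-cosets have the same type over $M$.*
* *(d) Finite tuples lying in the same $M$-type-definable cosets have the same type over $M$.*
* *(e) $\operatorname{Th}(M)$ is stable and one-based.*

For an abelian group with the discrete metric, $d(x+y,z)$ is automatically coset-like. In that case (a) concerns only the added predicates.

For concrete predicates we can eliminate without parameters. An **LC-structure** is an abelian group $A$, with the discrete metric, together with arbitrary families of the following data.

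* Bounded ultrametric seminorms $v:A^k\to[0,\infty)$, meaning $v(0)=0$ and $v(x-y)\le\max(v(x),v(y))$. Subgroups correspond to $\{0,1\}$-valued $v$. We always include the subgroup $\{0\}$.
* Homomorphisms $f:S\to\Lambda$, where $S\le A^k$ and $\Lambda$ is a **locally compact** Hausdorff abelian group. We name $\phi\circ f$, extended by $0$ outside $S$, for each $\phi\in C_0(\Lambda)$.

In the monster model, $f$ takes values in the one-point compactification $\Lambda\cup\{\infty\}$. A **$pp^*$-formula** is a condition
$$\psi_{r,c}(x):\qquad \exists y\ \Big(\bigwedge_i v_i(t_i(x,y))\le r_i\ \wedge\ \bigwedge_j f_j(s_j(x,y))=c_j\Big).\tag{1}$$
The conjunctions are finite, $t_i,s_j$ are tuples of group terms, $r_i\ge0$, and $c_j\in\Lambda_j$.

**Theorem C (locally compact targets).** *In the monster model of an LC-structure, finite tuples satisfying the same $pp^*$-formulas have the same type. The theory is stable and one-based.*

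The main theorem of [CP] is the case of $\{0,1\}$-valued seminorms and one homomorphism from $A$ to a compact group. The next result shows that Theorem C covers strictly more structures than [CP], and Theorem A strictly more than Theorem C, even after taking reducts. Definability allows parameters from the group.

**Theorem D (strictness).**

1. *On $\mathbb Z^2$, the function $\min(1,|x+\sqrt2y|)$ is definable in an LC-structure, but in none whose targets are all compact.*
2. *For every real sequence $(\alpha_k)_{k\ge1}$, the function
$$\ell(x)=\sup_{k\ge1}\|\alpha_kx\|_{\mathbb R/\mathbb Z}^{1/k}$$
on $\mathbb Z$ is coset-like. Hence $(\mathbb Z,+)$, expanded by all these functions at once, is stable and one-based. For $\alpha_k=2^{-k^3}$, the function $\ell$ is not definable in any LC-structure on $\mathbb Z$.*
3. *On a real normed space, $\min(1,\|x\|)$ is coset-like if and only if the space is finite-dimensional.*

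These results answer [CP, Problem 2.21]. Its first assertion holds: by Theorem B the classical reduct is one-based, so [HP] applies. Its second assertion fails for the map $\ell:\mathbb Z\to[0,1]$, which is not even definable from homomorphisms to compact groups. Theorem B is the correct converse.

**Sources of ideas.** Section 4 adapts Neumann's covering lemma [N] and the inclusion–exclusion argument used for modules and in [CP]. The canonical base and commutativity arguments in Section 6 are adapted from [HP]. Condition (M) expresses the semigroup identity $pp^*p=p$. That identity was linked to one-basedness, for automorphism groups of $\aleph_0$-categorical structures, in [BIT].

## 2. Preliminaries

"Small" and "bounded" refer to the saturation cardinal of the monster model, which we take to be a strong limit. Type-definable sets are defined over small sets, and their complements are called *open*. We use the following standard facts.

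* A small open cover of a type-definable set has a finite subcover.
* Projections preserve type-definability and commute with small directed intersections of type-definable sets.
* A type-definable set invariant over a small set $B$ is type-definable over $B$.
* A bounded $M$-invariant equivalence relation is refined by $\equiv_M$.

A *coset* is a nonempty set $C$ closed under $xy^{-1}z$. It is a right coset of its group $K_C=CC^{-1}$. The index of a coset $Q$ in a coset $P\supseteq Q$ is $[K_P:K_Q]$.

Write $a\perp b$ if at least one of $\operatorname{tp}(a/Mb)$ and $\operatorname{tp}(b/Ma)$ is finitely satisfiable in $M$, that is, a limit of types of tuples from $M$. This relation is preserved by applying $M$-definable functions on either side.

Every type over $M$ has a global extension $p$ finitely satisfiable in $M$. A *coheir sequence* is a sequence $a_i\models p|Ma_{<i}$. It is $M$-indiscernible, and each finite block is $\perp$ to each later block.

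**Lemma 2.1.** *A predicate $f$ is coset-like if and only if every $M$-indiscernible sequence $(a_i,b_i)$ satisfies*
$$f(a_1b_2)=f(a_2b_1),\tag{S*}$$
$$f(a_1a_2^{-1}a_3)=f(a_1).\tag{M*}$$
*Coset-like predicates are closed under continuous connectives and uniform limits. They are also closed under composition with inversion, two-sided translations by elements of $M$, and the coordinate maps $\theta$.*

*Proof.* Conditions (S) and (M), with $\le\varepsilon$, transfer to the monster model and give the equalities. If one condition fails for some $\varepsilon$ and arbitrarily large $N$, Ramsey's theorem and compactness give an indiscernible counterexample.

Closure under connectives and limits follows from the equalities. Closure under translations and homomorphisms follows from the definition. For inversion, extend the sequence to be indexed by $\mathbb Z$, and apply the equalities to $(b_{-i}^{-1},a_{-i}^{-1})$ and to $(a_{-i}^{-1})$. ∎

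**Lemma 2.2.** *If the value of a predicate $f$ at $a$ depends only on which $M$-type-definable cosets contain $a$, then $f$ is coset-like.*

*Proof.* We have the identities
$$\begin{aligned}
a_2b_1&=(a_2b_3)(a_0b_3)^{-1}(a_0b_1),\\
a_1b_2&=(a_1b_0)(a_3b_0)^{-1}(a_3b_2),\\
a_3&=(a_2a_3^{-1}a_4)(a_1a_3^{-1}a_4)^{-1}(a_1a_2^{-1}a_3).
\end{aligned}\tag{2}$$
Let $(a_i,b_i)$ be $M$-indiscernible and let $C$ be an $M$-invariant coset. The first two identities show that $a_1b_2\in C$ if and only if $a_2b_1\in C$. The third shows that $a_1a_2^{-1}a_3\in C$ implies $a_1\in C$, and the converse is immediate. Apply Lemma 2.1. ∎

## 3. Basic predicates are determined by cosets

Assume that every member of $\mathcal F$ is coset-like. Fix $n$, and write $\Gamma=G^n$, $\Gamma^*=G^{*n}$ and $\mathcal Q=\mathcal Q_n$. The algebra $\mathcal Q$ is closed under inversion and two-sided translation by $\Gamma$. Its members are coset-like by Lemma 2.1. Call a set *$\mathcal Q$-closed* if it is the common zero set of a subset of $\mathcal Q$.

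For $f\in\mathcal Q$, condition (S) says that $f(xy)$ is a stable formula. We use two facts of local stability [BU, Lemma 7.4, Propositions 7.6 and 7.16].

* *Definability.* For $b\in\Gamma^*$, the function $m\mapsto f(mb)$ on $\Gamma$ is a uniform limit of continuous combinations of functions $m\mapsto f(mc)$ with $c\in\Gamma$. It is therefore given by a predicate $f^b\in\mathcal Q$, which depends only on $\operatorname{tp}(b/M)$. Likewise $m\mapsto f(am)$ is given by a predicate ${}^af$.
* *Symmetry.* $f^b(a)={}^af(b)$.

Taking limits of tuples from $M$, on whichever side is finitely satisfiable, gives
$$a\perp b\quad\Longrightarrow\quad f(ab)=f^b(a).\tag{3}$$

The next lemma shows that stabilizers can be defined without quantifiers.

**Lemma 3.1.** *Let $F\in\mathcal Q$ and $h\in\Gamma^*$. Suppose $F(mh)=F(m)=F(mh^{-1})$ for all $m\in\Gamma$. Then $F(gh)=F(g)$ for all $g\in\Gamma^*$.*

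*Proof.* We have $F^h=F^{h^{-1}}=F$. By (3), $F(xh'^{\pm1})=F(x)$ whenever $h'\equiv_Mh$ and $x\perp h'$.

Take a coheir sequence $(g_i,h_i)_{i\ge1}$ in $\operatorname{tp}(g,h/M)$. Put $u_j=h_1\cdots h_j$, $u_0=1$ and $w_i=g_iu_{i-1}^{-1}$. For $i<j$,
$$w_iu_j=g_ih_ih_{i+1}\cdots h_j,\qquad w_ju_i=g_jh_{j-1}^{-1}\cdots h_{i+1}^{-1}.$$
In the first product, delete $h_j,\dots,h_{i+1}$ in turn. Each has larger index than all remaining factors, so the value of $F$ does not change. In the second, delete $h_{i+1}^{-1},\dots,h_{j-1}^{-1}$ in turn. Each has smaller index than all remaining factors, so again the value does not change.

Thus $F(w_iu_j)=F(gh)$ and $F(w_ju_i)=F(g)$ for all $i<j$. By (S), these values are equal. ∎

For $a\in\Gamma^*$, define the subgroup
$$H_a=\{h: f^a(gh)=f^a(g)\text{ for all }f\in\mathcal Q,\ g\in\Gamma^*\}.$$
It is $\mathcal Q$-closed by Lemma 3.1. Since $f^a(1)=f(a)$, equation (3) gives
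$$h\in H_a,\quad a'\equiv_Ma,\quad h\perp a'\quad\Longrightarrow\quad f(ha')=f(a)\ \text{ for all } f\in\mathcal Q.\tag{4}$$

**Proposition 3.2.** *The set $C(a)=H_aa$ is the least $\mathcal Q$-closed coset containing $a$. If $C(a)=C(b)$, then $f(a)=f(b)$ for all $f\in\mathcal Q$.*

*Proof.* **Step 1: $C(a)$ contains every $a'\equiv_Ma$.** Let $p$ be a global extension of $\operatorname{tp}(a/M)$ finitely satisfiable in $M$, with coheir sequence $(a_i)$. For $f\in\mathcal Q$ and $m\in\Gamma$, equations (3) and (M\*) give
$$f^a(ma_1a_2^{-1})=f(ma_1a_2^{-1}a_3)=f(ma_1)=f^a(m).$$
Applying (S\*) to $x\mapsto f^a(mx)$ and the sequence $(a_i,a_i^{-1})$ gives $f^a(ma_2a_1^{-1})=f^a(m)$ as well. By Lemma 3.1, $a_1a_2^{-1}\in H_a$.

Now take $a''\models p|Maa'$. Both $aa''^{-1}$ and $a'a''^{-1}$ lie in $H_a$, so $a'\in H_aa$.

**Step 2: $C(a)$ is $\mathcal Q$-closed.** Let $H_a$ be the common zero set of $\mathcal U\subseteq\mathcal Q$. Given $x$, choose $a'\equiv_Ma$ with $x\perp a'$. By Step 1, $x\in C(a)$ if and only if $u(xa'^{-1})=0$ for all $u\in\mathcal U$. By (3), this says that $u^{a^{-1}}(x)=0$ for all $u\in\mathcal U$.

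**Step 3: minimality.** Let $C\ni a$ be a $\mathcal Q$-closed coset, and let $h\in H_a$. Choose $a'\equiv_Ma$ with $h\perp a'$. Then $a'\in C$, and $ha'\in C$ by (4). Hence $ha=(ha')a'^{-1}a\in C$.

**Step 4: the coset determines the values.** Suppose $C(a)=C(b)=C$. By minimality and closure of $\mathcal Q$ under inversion, $C(a^{-1})=C^{-1}$.

Choose $a'\equiv_Ma$ and $b'\equiv_Mb$ with $\operatorname{tp}(a'/Ma)$ and $\operatorname{tp}(b'/Maa')$ finitely satisfiable in $M$. Then $a,a',b'\in C$, and we have $(a,a')\perp b'$ and $a\perp(a',b')$.

Since $aa'^{-1}\in H_b$, equation (4) gives $f(aa'^{-1}b')=f(b)$. Also $b'^{-1}a'\in H_{a^{-1}}$. Applying (4) to $a^{-1}$ and the predicate $x\mapsto f(x^{-1})$ gives $f(aa'^{-1}b')=f(a)$. ∎

**Lemma 3.3.** *Every $\mathcal Q$-closed subgroup $H$ is an intersection of zero sets of gauges. In particular, $C(a)$ is a pp-coset.*

*Proof.* Let $\mathcal U$ be the set of $[0,1]$-valued members of $\mathcal Q$ vanishing on $H$. For $u\in\mathcal U$ and $k\ge1$, compactness gives $u^{(k)}\in\mathcal U$ such that $u(xy^{-1})<1/k$ for all $x,y\in Z(u^{(k)})$. Then $u'=\sum_k2^{-k}u^{(k)}\in\mathcal U$ satisfies $Z(u')Z(u')^{-1}\subseteq Z(u)$.

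Starting with any $u_1\in\mathcal U$, put $u_{i+1}=u_i'$. The zero set of $\sum_i2^{-i}u_i$ is a subgroup between $H$ and $Z(u_1)$. ∎

## 4. Back-and-forth for type-definable cosets

This section assumes neither stability nor commutativity.

Call a subset $V$ of a group $H$ *syndetic* if $H=VF$ for a finite $F\subseteq H$.

**Lemma 4.1.** *Let $H$ be a type-definable group.*

1. *If a subgroup $L$ contains $\bigcap_iV_iV_i^{-1}$ for a small family of syndetic sets $V_i$, then $L$ has bounded index.*
2. *Suppose $H$ is covered by a small family of right cosets of type-definable subgroups, each of finite or unbounded index. Then finitely many of the cosets of finite index cover $H$.*

*Proof.* (1) Write $H=V_iF_i$ with $F_i$ finite. For each $h$, choose $t_i(h)\in F_i$ with $h\in V_it_i(h)$. If $t_i(h)=t_i(h')$ for all $i$, then $hh'^{-1}\in L$. So the index is at most $\prod_i|F_i|$.

(2) Let the cosets be $L_ih_i$. Suppose $L_i$ has unbounded index, and fix a small set over which $H$ and $L_i$ are defined. By compactness, $L_i=\bigcap_U(U^{-1}U)^2$, where $U\supseteq L_i$ ranges over the relatively open subsets of $H$ defined over that set. By (1), we can choose such a set $U_i$ with $U_i^{-1}U_i$ not syndetic.

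No finite union of these sets is syndetic. Otherwise take a minimal such union, say $H=(U_1\cup\dots\cup U_r)F$ with $F$ finite. Choose $g\in H\setminus U_r^{-1}U_rF$. Then $U_rg\cap U_rF=\emptyset$, so
$$U_r\subseteq(U_1\cup\dots\cup U_{r-1})Fg^{-1}.$$
This makes $U_1\cup\dots\cup U_{r-1}$ syndetic, contrary to minimality.

The cosets of finite index are relatively open. So finitely many of them, together with finitely many sets $U_ih_i$, cover $H$. If these finite-index cosets did not cover $H$, they would miss a whole right coset of a finite-index subgroup. That coset would be covered by the finitely many $U_ih_i$, making a finite union of the $U_i$ syndetic. ∎

Fix a small parameter set. A **pp-system** is a family $\mathcal C$ of cosets in the groups $G^{*n}$, all type-definable over that set, which contains each $G^{*n}$ and is closed under:

* arbitrary intersections, when nonempty;
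* the operation $C\mapsto C\times G^*$;
* the projection $\pi$ that forgets the last coordinate.

The *locus* $P(a)$ is the least member of $\mathcal C$ containing $a$. The closure properties give $\pi P(a,c)=P(a)$. Consider the following condition.

> $(\dagger)$ If $P$ is a locus and $Q\in\mathcal C$ is a proper subcoset of bounded index, then there is a type-definable coset $Q'$ with $Q\subseteq Q'\subsetneq P$ which has finite index in $P$ and is a union of members of $\mathcal C$.

**Proposition 4.2.** *Let $\mathcal C$ be a pp-system satisfying $(\dagger)$. If $P(a)=P(b)$, then for every $c\in G^*$ there is $d\in G^*$ with $P(a,c)=P(b,d)$.*

*Proof.* Put $P=P(a,c)$. For a coset $Q\subseteq P$, write $Q_x=\{y:(x,y)\in Q\}$. Every nonempty fibre $Q_x$ is a right coset of
$$L_Q=\{h:(1,h)\in K_Q\}.$$
If $\pi Q=\pi P$, then $K_P=K_Q(\{1\}\times L_P)$, and so
$$[K_P:K_Q]=[L_P:L_Q].\tag{5}$$

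Since $b\in\pi P$, the fibre $P_b$ is nonempty. Suppose no $d$ works. Then $P_b$ is covered by the fibres $Q_b$ of the cosets $Q=P(b,d)\subsetneq P$, for $d\in P_b$. These cosets form a small family, and each satisfies $\pi Q=\pi P$.

Replace each $Q$ of bounded index by a coset $Q'$ given by $(\dagger)$. By (5) and Lemma 4.1(2), finitely many of the replacements, say $Q^1,\dots,Q^r$, have fibres covering $P_b$.

Put $L=\bigcap_iL_{Q^i}$, a finite-index subgroup of $L_P$. For $\Delta\subseteq\{1,\dots,r\}$, put $Q^\Delta=P\cap\bigcap_{i\in\Delta}Q^i$. For $x\in\{a,b\}$, the number of right $L$-cosets in $P_x\setminus\bigcup_iQ^i_x$ is
$$\sum_{\Delta\,:\,x\in\pi Q^\Delta}(-1)^{|\Delta|}\,[L_{Q^\Delta}:L].$$
Each $\pi Q^\Delta$ is a union of members of $\mathcal C$, so it contains $a$ if and only if it contains $b$. The sum is zero for $b$, hence also for $a$.

Thus $(a,c)\in Q^i$ for some $i$. Since $Q^i$ is a union of members of $\mathcal C$, it contains $P(a,c)=P$. This is a contradiction. ∎

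## 5. Proof of Theorem A

The pp-predicates are closed under adding dummy variables and under $\inf$. They are also closed under $\max$, because
$$\max\big(\inf_yu(x,y),\ \inf_zu'(x,z)\big)=\inf_{y,z}\max\big(u(x,y),u'(x,z)\big).$$
By saturation, the zero set of $\inf_yu$ is the projection of $Z(u)$. Hence pp-subgroups are closed under intersections, products with $G^*$, and projections. It follows that the pp-cosets form a pp-system over $M$.

Condition $(\dagger)$ holds vacuously. Indeed, let $Q\subseteq P=P(e)$ be a pp-coset of bounded index. The relation $xy^{-1}\in K_Q$ is a bounded $M$-invariant equivalence relation on $P$. So $K_Qe$ contains all $M$-conjugates of $e$, and is therefore a pp-coset. Thus $P\subseteq K_Qe$, which forces $Q=P$.

**(1)** Suppose $a,b$ lie in the same pp-cosets. By Lemma 3.3, $b\in C(a)$ and $a\in C(b)$. By Proposition 3.2, all basic predicates agree on $a$ and $b$. Now induct on $\mathcal F$-formulas, simultaneously for all such pairs. Proposition 4.2 gives the quantifier step.

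**(2)** Suppose $\lambda(am)=\lambda(bm)$ for all pp-predicates $\lambda$ and all $m\in G^n$. Choose $a'\equiv_Ma$ with $\operatorname{tp}(a'/Mab)$ finitely satisfiable in $M$. Then $\lambda(aa'^{-1})=\lambda(ba'^{-1})$ for every $\lambda$.

If a pp-coset $C$ contains $a$, it contains $a'$, so $aa'^{-1}\in K_C$. Hence $ba'^{-1}\in K_C$ and $b\in C$. By symmetry, $a$ and $b$ lie in the same pp-cosets, so $\varphi(a)=\varphi(b)$ by (1). The Stone–Weierstrass theorem on $S_n(M)$ now gives (2).

**(3)** This follows from (1) and Lemma 2.2. ∎

## 6. Proof of Theorem B

With the stated $\mathcal F$, every predicate is an $\mathcal F$-formula. To see this, eliminate terms using the uniform limit
$$\varphi(xy,w)=\lim_{k\to\infty}\inf_z\big(\varphi(z,w)+k\,d(xy,z)\big).$$
The same formula with $d(xz,1)$ or $d(z,m)$ handles $x^{-1}$ or a parameter $m$.

Theorem A now gives (a)⇒(c). The implications (c)⇒(d) and (b)⇒(a) are immediate, and Lemma 2.2 gives (d)⇒(b). It remains to bring in (e). Below, "independent" refers to forking.

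**(d)⇒(e).** By (b), we may apply (S\*) to any formula $\varphi(x,y)$ and the sequences $(a_i,1)$, $(1,b_i)$. This proves stability.

Let $\mu$ be an infinite cardinal bounding the number of $M$-type-definable subgroups of $G^{*n}$. Suppose one-basedness fails for an $n$-tuple $a$. Taking conjugates over $a$, we obtain small models $N_i$, for $i<(2^\mu)^+$, such that the global nonforking extensions $p_i$ of $\operatorname{tp}(a/N_i)$ are distinct. After moving this configuration by an automorphism, we may assume that $(a,(N_i)_i)$ is independent from $M$ over $\emptyset$. Then $a\models p_i|MN_i$.

Let $\mathcal H_i$ be the set of $M$-type-definable subgroups $L$ such that $p_i$ concentrates on $La$. We show that $\mathcal H_i$ determines $p_i$. This is a contradiction, since there are at most $2^\mu$ possible sets $\mathcal H_i$.

Let $Q$ be an $M$-type-definable coset and $c$ a finite tuple. The set $X=\{x:(x,c)\in Q\}$ is empty or a right coset of the $M$-type-definable group $L=\{h:(h,1)\in K_Q\}$.

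If $p_i$ concentrates on $X$, then $X$ is the only right $L$-coset on which it concentrates. So $X$ is invariant, hence type-definable, over $MN_i$, and therefore contains $a$. Consequently,
$$p_i\text{ concentrates on }X\iff a\in X\text{ and }L\in\mathcal H_i.$$
By (d), this information determines $p_i|Mc$ for every $c$, and hence determines $p_i$.

**(e)⇒(a).** We use the following facts about a definable group in a stable continuous theory [BY].

* Generic elements exist over every small set.
* If $b$ is generic over $B$ and $a\in B$ is a group element, then $b$ and $ba^{-1}$ are each independent from $B$.
* There is a least type-definable subgroup of bounded index. It is normal and stabilizes the global generic types.

Let $f\in\mathcal F$ be $n$-ary. Stability gives (S\*). To prove (M\*), let $(a_i)$ be an indiscernible sequence in $G^{*n}$. By stability it is a Morley sequence, over some small model $N$, of a global type $p$ definable over $N$.

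Choose $b\in G^{*n}$ generic over $Na_1a_2$, and put $g_i=ba_i^{-1}$ for $i=1,2$. Since $g_1$ is independent from $a_1$ over $N$, there is a model $N'\supseteq Ng_1$ with $a_1\models p|N'$. The translate $g_1p$ is then the global nonforking extension of $\operatorname{tp}(b/N')$. By one-basedness, every automorphism fixing a model containing $b$ fixes $g_1p$.

Choose a model $N''\supseteq Nb$ independent from $(a_1,a_2)$ over $N$. Both $a_1$ and $a_2$ realize $p|N''$, so some automorphism $\sigma$ fixing $N''$ sends $a_1$ to $a_2$. It fixes $p$ and sends $g_1$ to $g_2$. Thus
$$g_1p=\sigma(g_1p)=g_2p.$$
So $g_1^{-1}g_2=a_1a_2^{-1}$ stabilizes $p$. Since $a_3\models p|Na_1a_2$, the element $a_1a_2^{-1}a_3$ realizes $p|N$. This gives (M\*). ∎

**Corollary 6.1.**

1. *Every abelian group has a largest stable one-based expansion, namely its expansion by all coset-like functions on its powers. In particular, any family of stable one-based expansions can be combined into one.*
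2. *Under the conditions of Theorem B, the least type-definable subgroup $G^{00}\le G^*$ of bounded index is abelian. If the metric is discrete, $G$ is abelian-by-finite.*
3. *For every function $\nu$ there is a function $\nu'$ with the following property. If $G$ is any group and $f:G^2\to[0,1]$ is coset-like with $N=\nu(\varepsilon)$, then $\inf_yf(x,y)$ is coset-like with $N=\nu'(\varepsilon)$.*

*Proof.* (1) Apply Theorem B, using the discrete metric and treating any other metric as a predicate.

(2) Let $h,k\in G^{00}$, and let $a_1,b_1,a_2,b_2,\dots$ be a Morley sequence of a generic type over $Mhk$. Apply (M\*) to $d(xy,z)$ and the triples $(a_i^{-1},b_i,a_i^{-1}b_i)$. This gives
$$(a_1^{-1}a_2a_3^{-1})(b_1b_2^{-1}b_3)=a_1^{-1}b_1b_2^{-1}a_2a_3^{-1}b_3.$$
So $x=a_2a_3^{-1}$ commutes with $y=b_1b_2^{-1}$.

Replacing $a_2$ by $ha_2$, or $b_1$ by $kb_1$, or both, again gives a Morley sequence. Thus each of $x,hx$ commutes with each of $y,ky$, and so $hk=kh$.

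If the metric is discrete, compactness gives an open set $U\supseteq G^{00}$ of pairwise commuting elements. Finitely many translates of $U$ cover $G^*$, so $U$ generates an abelian subgroup of finite index. Intersect it with $G$.

(3) Otherwise there are counterexamples for a fixed $\varepsilon$ and every $N$. In their ultraproduct, $f$ is coset-like and $\inf_yf$ is not. This contradicts Theorem A(3). ∎

## 7. Proof of Theorem C

In the monster model, each $v$ is still an ultrametric seminorm. Also, if $f(x),f(y)\ne\infty$, then $f(x-y)=f(x)-f(y)$, as one sees by approximating $\operatorname{tp}(x,y/A)$ by pairs from $A$. Hence a formula $\psi_{r,c}$ as in (1) defines a $\emptyset$-type-definable set which is empty or a coset of the subgroup $\psi_{r,0}$.

Let $\mathcal C$ be the family of nonempty intersections of such sets. The $pp^*$-formulas are closed under conjunction and existential quantification, so $\mathcal C$ is a pp-system over $\emptyset$. We verify $(\dagger)$.

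Let $Q\subsetneq P=P(e)$ be a member of $\mathcal C$ of bounded index in $P$. Then $e\notin Q$, so some $\psi_{r,c}$ contains $Q$ but not $e$. By saturation, there is $0<\varepsilon<1$ with $e\notin\psi_{r+\varepsilon,c}$, where $\varepsilon$ is added to every $r_i$. Put
$$W=\bigcup_{c'\in\prod_j\Lambda_j}\psi_{r+\varepsilon,c'},\qquad Q'=P\cap W.$$
The set $W$ is a subgroup. So $Q'$ is a coset containing $Q$, and it is a union of members of $\mathcal C$.

*The coset $Q'$ is proper in $P$.* Suppose $e\in\psi_{r+\varepsilon,c'}$ for some $c'$. Then $P\subseteq\psi_{r+\varepsilon,c'}$. The sets $\psi_{r+\varepsilon,c'}$ and $\psi_{r+\varepsilon,c}$ are cosets of one subgroup and both contain $Q$, so they are equal. This contradicts the choice of $\varepsilon$. Hence $e\notin Q'$.

*The coset $Q'$ has finite index and is type-definable.* By local compactness, choose $\phi_j\in C_0(\Lambda_j)$ with $0\le\phi_j\le1$ and $\phi_j(0)=1$. Define the predicate
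$$\rho(x)=\inf_y\max\Big(0,\ \max_i\big(v_i(t_i(x,y))-r_i\big),\ \max_j\big(1-\phi_j(f_j(s_j(x,y)))\big)\Big).$$
It vanishes on $\psi_{r,0}$, which contains $K_Q$. If $\rho(x)\le\varepsilon/2$, then some witness $y$ has every $v_i$-value at most $r_i+\varepsilon$ and every $f_j$-value different from $\infty$. So $x\in W$.

Boundedly many cosets of $K_Q$ cover $P$. By compactness, there are $p_1,\dots,p_s\in P$ such that the sets $p_l+\{\rho<\varepsilon/2\}$ cover $P$. Thus $Q'$ has finite index in $P$. Moreover,
$$Q'=P\cap\bigcup_{l\,:\,p_l\in W}\big(p_l+\{\rho\le\varepsilon/2\}\big),$$
which is type-definable. This proves $(\dagger)$.

The $pp^*$-type of a tuple $a$ determines every value $v(t(a))$. It also determines every value $f(s(a))$, since this value is $\infty$ exactly when no equation $f(s(a))=c$ holds. So it determines all atomic formulas. By Proposition 4.2 and induction on formulas, it determines the type.

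Apply this to tuples $(a,m)$ with $m$ from $A$. A $pp^*$-formula with parameters from $A$ defines the empty set or an $A$-type-definable coset. So Theorem B(d) holds, and the theory is stable and one-based. ∎

## 8. Proof of Theorem D

A *length function* is a symmetric subadditive function $g\ge0$ with $g(0)=0$. We use Weil's lemma [HR, Theorem 9.1]: a homomorphism from $\mathbb Z$ to a locally compact group either has relatively compact image or is injective with discrete image.

**Lemma 8.1.** *Consider an LC-structure on $A=\mathbb Z^k$, where either $k=1$ or all targets are compact. Let $g$ be a definable length function. Suppose there is a sequence $(z_n)$ with $g(z_n)\to0$ such that each coset of an infinite-index subgroup contains $z_n$ for only finitely many $n$. Then $A$ is totally bounded for the pseudometric $g(x-y)$.*

*Proof.* Name all subgroups of all powers of $A$, and write $S^*$ for the interpretation of $S$ in the monster model. Each bounded ultrametric seminorm is a uniform limit of linear combinations of indicators of its balls about $0$. We may therefore drop all the other seminorms.

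A $pp^*$-formula in one variable, with parameters, now defines the empty set or a coset of a group
$$\Theta=\{x:\exists y\ ((x,y)\in S^*\wedge F(x,y)=0)\}.$$
Here $S\le A\times A^l$, and $F:S\to\Lambda$ is a homomorphism to a finite product of targets.

*Claim. Either $\Theta$ has bounded index in $A^*$, or $\Theta\subseteq D^*$ for some $D\le A$ of infinite index.*

We may assume that the projection $S_0\le A$ of $S$ has finite index. Let $\Lambda_0$ be the closure of $F(S\cap(\{0\}\times A^l))$, and let $\bar F:S_0\to\Lambda/\Lambda_0$ be the induced homomorphism. For a relatively compact open neighbourhood $V$ of $0$ in $\Lambda$, put
$$X_V=\{x\in A:\exists y\in A^l\ ((x,y)\in S\wedge F(x,y)\in V)\}.$$
This is the preimage under $\bar F$ of the image of $V$ in $\Lambda/\Lambda_0$.

Suppose $\bar F$ has relatively compact image. Then each $X_V$ is syndetic in $A$. The type-definable set
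$$Y_V=\{x\in A^*:\exists y\ ((x,y)\in S^*\wedge F(x,y)\in\overline V)\}$$
contains $X_V$. It is syndetic in $A^*$, because an $A$-type-definable set containing $A$ is all of $A^*$. By saturation, $\bigcap_V(Y_V-Y_V)=\Theta$. So $\Theta$ has bounded index by Lemma 4.1(1).

Otherwise $k=1$, and Weil's lemma gives $X_V=\{0\}$ for some $V$. Then $\Theta=\{0\}$. This proves the claim.

Call an element of $A^*$ *free* if it lies in no set $m+D^*$ with $m\in A$ and $D$ of infinite index. By hypothesis and compactness, there is a free element $a\in Z(g)$. Let $B$ be the intersection of the groups $\Theta$ of bounded index, so that $B$ also has bounded index.

An $A$-invariant coset of a group $\Theta\subseteq D^*$ lies in a single coset of $D^*$. The latter is $A$-definable, so it meets $A$. When $D$ has infinite index, such a coset therefore contains no free element.

By the claim, all free elements of $a+B$ satisfy the same $pp^*$-formulas with parameters in $A$. By Theorem C, they all lie in $Z(g)$. Hence $a+B$ is covered by $Z(g)$ and the sets $m+D^*$.

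Each of these groups $D^*$ has unbounded index. Lemma 4.1(2), applied in $B$, therefore shows that $Z(g)$ has bounded index. By compactness, $A$ has no infinite $\varepsilon$-separated subset for any $\varepsilon>0$. ∎

**Proof of D(1).** The function $g(x,y)=\min(1,|x+\sqrt2y|)$ is definable from the homomorphism $(x,y)\mapsto x+\sqrt2y$ to $\mathbb R$. There are distinct $z_n\in\mathbb Z^2$ with $g(z_n)\to0$. A coset of a subgroup of rank at most one contains only finitely many points with $g<1$. However, the points $(i,0)$ are $1$-separated. By Lemma 8.1, $g$ is not definable using only compact targets.

**Proof of D(2).** Fix $K\ge2$ and write $\ell=\max(u,w)$, where
$$u(x)=\max_{k<K}\|\alpha_kx\|^{1/k},\qquad w(x)=\sup_{k\ge K}\|\alpha_kx\|^{1/k}.$$
Work in a structure naming both functions. The function $u$ is a continuous function of a homomorphism to a torus, so it is coset-like by Theorems B and C. With $\eta=3^{1/K}-1$, we have
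$$w(x-y+z)\le3^{1/K}\max(w(x),w(y),w(z))\le\max(w(x),w(y),w(z))+\eta.$$
On an indiscernible sequence, apply this inequality to $a_1-a_2+a_3$ and to the three identities (2). It shows that, for $w$, the two sides of each of (S\*) and (M\*) differ by at most $\eta$. The same then holds for $\ell$. Since $K$ is arbitrary, $\ell$ is coset-like. Theorem B gives stability and one-basedness.

Now let $N_k=2^{k^3}$ and $\alpha_k=1/N_k$. The function $\ell$ is a length function. For $k>j$ we have $k^3-j^3\ge k^2$, so
$$\ell(N_j)=\sup_{k>j}2^{-(k^3-j^3)/k}\le2^{-j-1}\longrightarrow0.$$
For $i<j$, the integer $N_i$ divides $N_j/2$. Hence
$$\ell(N_j/2-N_i/2)\ge(1/2)^{1/i}\ge1/2.$$
So $\mathbb Z$ is not totally bounded for $\ell$. By Lemma 8.1, $\ell$ is not definable in any LC-structure.

**Proof of D(3).** Put $g(x)=\min(1,\|x\|)$. In finite dimension, apply Theorems B and C to the identity homomorphism.

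In infinite dimension, Riesz's lemma gives an infinite $1/4$-separated set of vectors of norm $1/2$. By Ramsey's theorem and compactness, there are $a\equiv_Mb$ with $g(a)=1/2$ and $g(a-b)\ge1/4$.

Suppose $g$ is coset-like, and take $\mathcal F=\{g\}$. By Proposition 3.2, $h=a-b\in H_a$. Choose $a'\equiv_Ma$ with $a'\perp h$. Equation (4) gives $g(8h+a')=1/2$. But $g(h)\ge1/4$ and $g(a')=1/2$, so the triangle inequality, transferred to the monster model, gives $g(8h+a')=1$. This is a contradiction. ∎
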